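# Absence of statistically preserved structures in turbulent convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anomalous scaling of temperature in two-dimensional turbulent convection has been attributed to statistically preserved structures, i.e. functions of $n$ particle positions whose Lagrangian average is constant. This conjecture is shown to be incompatible with Bolgiano scaling of the velocity, under an irreversibility condition which, for an isotropic velocity covariance, follows from a nonzero energy transfer. A preserved structure must solve two linear equations, and both survive the merging of particles. As a result it cannot supply the leading term of any even-order structure function, either of temperature or of a passive tracer. For locally isotropic flows with finite correlation time in any dimension, preserved structures cannot carry exponents below $2-\zeta^v_2$, which excludes them as the origin of the fourth-order anomaly. Neither Gaussian nor self-similar velocity statistics is required.

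---

An incompressible fluid stirred by weak temperature contrasts obeys the Boussinesq equations

$$
\partial_tT+\mathbf v\cdot\nabla T=\kappa\Delta T+f_T,\qquad
\mathbf a\equiv\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v=-\nabla p-\beta T\mathbf g+\nu\Delta\mathbf v-\alpha\mathbf v .
\tag{1}
$$

Here $T$ is the temperature, $\mathbf v$ the velocity, $\mathbf a$ the acceleration and $-\beta T\mathbf g$ the buoyancy. The source $f_T$ acts at a large scale $L$, and the friction $\alpha$ allows a steady state in a two-dimensional periodic box. Between the Bolgiano scale and $L$, dimensional analysis gives increments $\delta_rv\sim r^{3/5}$ and $\delta_rT\sim r^{1/5}$.

Celani, Matsumoto, Mazzino and Vergassola [1] found numerically that the velocity follows this prediction, while the exponents $\zeta_n^T$ of $S_n^T=\langle(\delta_rT)^n\rangle$ are anomalous and saturate near $0.8$. The exponents did not depend on the source and matched those of a passive tracer. The authors traced these facts to a conjecture: the anomalous part of the $n$-point correlation is a homogeneous function $Z(\mathbf x_1,\dots,\mathbf x_n)$ such that

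$$
\frac{d}{dt}\langle Z(\mathbf X_1,\dots,\mathbf X_n)\rangle=0,\qquad
d\mathbf X_i=\mathbf v(\mathbf X_i,t)\,dt+\sqrt{2\kappa}\,d\mathbf W_i .
\tag{2}
$$

Since temperature and tracer share their trajectories, they would share $Z$.

Let us recall what is known about (2). It holds for the zero modes of the Kraichnan model, where the velocity is white in time [2,3]. Simulations of the inverse cascade suggested that it extends to finite correlation times [4], and Arad *et al.* [5] conjectured that it holds in generic turbulence. It then became the standard explanation of the agreement between active and passive exponents [6,7].

The closest results in the opposite direction concern two particles. Falkovich and Frishman [8] used a short-time expansion to exclude a class of pair invariants in rough flows, and a related candidate was found not to be conserved in [9]. We borrow the short-time expansion from them. The anomalies, however, reside in functions of three or more particles with an unknown dependence on shape, which those works do not treat. We show here that no such function can play the role conjectured in [1].

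We consider a family of smooth, incompressible, statistically stationary and homogeneous planar flows, with dissipation tending to zero. The scale $L$ may stay fixed or tend to infinity. The symbol $o(1)$ denotes a quantity that vanishes along the family, and $\|\cdot\|_p=\langle|\cdot|^p\rangle^{1/p}$. We write $F=O_*(\rho^q)$ if $F(\boldsymbol\rho,y)$ is smooth for small $\rho=|\boldsymbol\rho|>0$ and

$$
|\nabla_\rho^j\nabla_y^lF|\le C_{jl}\,\rho^{q-j}
$$

for all $j,l$, locally uniformly in any further variables $y$. Our hypotheses involve only equal-time statistics.

(a) For some $0\le h<1$ and every $p$, $\|\delta_r\mathbf v\|_p\le C_p(1+r)^h$. Moreover $\kappa\to0$.

(b) $\|\delta_r\mathbf v\|_2+\|\delta_r\mathbf a\|_2\le\omega(r)+o(1)$, with $\omega$ continuous and $\omega(0)=0$. Moreover $\kappa\|\nabla\mathbf v\|_2^2$ and $\kappa\|\Delta\mathbf v\|_2$ tend to zero.

(c) The limits $D_{ab}$ of $\langle\delta_rv_a\delta_rv_b\rangle$ and $E_{abc}$ of $\langle\delta_rv_a\delta_rv_b\delta_rv_c\rangle$ exist. For some $\epsilon>0$, as $r\to0$,

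$$
D=D^0+O_*(r^{\xi+\epsilon}),\qquad E=E^0+o(r^m),\qquad \nabla E=\nabla E^0+o(r^{m-1}).
$$

Here $D^0$ and $E^0$ are homogeneous of degrees $\xi$ and $m$, with $1<\xi\le\frac32<m<2$. Away from the origin, $D^0$ is smooth and positive definite, and $E$, $E^0$ are $C^1$.

The velocity statistics reported in [1] correspond to $h=3/5$, $\xi=6/5$ and $m=9/5$. At fixed $L$, the hypotheses also allow velocity intermittency.

Hypothesis (b) expresses Bolgiano scaling of the forces in (1). Indeed $-\Delta p=\partial_a\partial_b(v_av_b)+\beta\mathbf g\cdot\nabla T$, and incompressibility lets us replace $\mathbf v$ by its increments under a band-pass filter (cf. [10]). The part of $\nabla p$ at scale $\ell$ is then of order $\ell^{-1}\|\delta_\ell\mathbf v\|_4^2+\|\delta_\ell T\|_2\sim\ell^{1/5}$. The dissipative quantities scale as positive powers of the dissipative length. No anomalous temperature exponent is involved.

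Let $x\in\mathbb R^{2n-2}$ collect the positions relative to particle $n$, and let $V$, $A$ be the corresponding differences of $\mathbf v$, $\mathbf a$. By (a), (b) and Hölder's inequality, the moments $\langle VV\rangle$, $\langle VVV\rangle$ and $\langle AV\rangle$ are asymptotically equicontinuous. We pass to a subsequence on which they converge locally uniformly, and use their limits to define

$$
\mathcal M_n=\langle V_aV_b\rangle\partial_{ab}=-\sum_{i<j}D_{ab}(\mathbf x_i-\mathbf x_j)\,\partial_i^a\partial_j^b,\qquad
\mathcal N_n=\langle V_aV_bV_c\rangle\partial_{abc}+3\langle A_aV_b\rangle\partial_{ab}.
\tag{3}
$$

The second form of $\mathcal M_n$ holds because a planar incompressible covariance is even in the separation. It is the Kraichnan operator built on $D$. Stationarity, homogeneity and incompressibility give

$$
\partial_a\langle V_aV_b\rangle=0,\qquad
\partial_b\langle A_aV_b\rangle=0,\qquad
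\partial_c\langle V_aV_bV_c\rangle=\langle A_aV_b+A_bV_a\rangle .
\tag{4}
$$

These follow from $\langle\mathbf v\cdot\nabla\mathbf v\rangle=0$, $\langle\mathbf v\cdot\nabla\mathbf a\rangle=0$ and $\partial_t\langle V_aV_b\rangle=0$, respectively. For small pairs, $\mathcal M_2$ and $\mathcal N_2$ therefore have the leading parts

$$
\mathcal M^0=D^0_{ab}\partial_{ab},\qquad
\mathcal N^0=E^0_{abc}\partial_{abc}+\tfrac32(\partial_cE^0_{abc})\,\partial_{ab}.
$$

We show below that $\mathcal M^0w=1$ has a unique homogeneous solution of degree $2-\xi$. Our last hypothesis is one of irreversibility.

(d) $\mathcal N^0w$ does not vanish identically.

When $D^0$ is isotropic, (d) follows from the energy cascade. In that case $w\propto r^{2-\xi}$. Averaging $\mathcal N^0r^q$ over directions replaces $E^0$ by its isotropic part, with longitudinal component $E_{LLL}=s\,r^m$. Incompressibility gives the mixed component $E_{LTT}=\frac m3s\,r^m$ [11]. The longitudinal and transverse components of $\partial_cE_{abc}$ are then $(1+\frac m3)s\,r^{m-1}$ and $m$ times that. Hence

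$$
\overline{\mathcal N^0r^q}=s\,q\,(q+m-1)\Big(q+\frac{m-1}{2}\Big)r^{q+m-3},
\tag{5}
$$

which is nonzero at $q=2-\xi$ whenever $s\neq0$. By the trace of the last identity in (4), $s\ne0$ means that the direction-averaged buoyancy input $\beta\mathbf g\cdot\langle\delta_r\mathbf v\,\delta_rT\rangle$ is truly of order $r^{m-1}=r^{4/5}$. This is the input that drives the cascade in [1]. By continuity, (d) persists under small anisotropic changes of $D^0$.

We call a continuous, translation-invariant, polynomially bounded function $Z$ *preserved* if

$$
I(t)=\int\Phi(x)\,\langle Z(X_t)-Z(x)\rangle\,dx
\quad\text{obeys}\quad \limsup|I(t)|=o(t^3)\ \text{ as }t\to0^+ ,
\tag{6}
$$

for every smooth $\Phi$ supported on small configurations. The $\limsup$ is taken along the family, before $t\to0$. This is much weaker than (2), and $Z$ need not be homogeneous or symmetric. Trajectories may run forward or backward, since time reversal only changes the sign of $\mathcal N_n$. The contribution of $Z$ to the structure function of order $n\ge2$ is

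$$
\Sigma(\mathbf r)=\sum_{\sigma\in\{0,1\}^n}(-1)^{n-\sum_i\sigma_i}\,Z(\sigma_1\mathbf r,\dots,\sigma_n\mathbf r).
$$

Our main result is the following.

**(I)** *Assume* (a)–(d), *and let $Z$ be preserved. Then*

$$
\Sigma(\mathbf r)=\mathbf c\cdot\mathbf r+O(r^{3/2}),\qquad \mathbf c=0\ \text{ for even } n .
\tag{7}
$$

*Furthermore, if for some $\zeta>0$ the functions $\lambda^{-\zeta}\Sigma(\lambda\mathbf r)$ converge locally uniformly to a nonnegative limit as $\lambda\to0$, that limit is zero.*

Even-order structure functions are nonnegative. Thus $Z$ cannot provide their leading power law, whatever its exponent. At any order, even or odd, it cannot provide an exponent below one.

The proof starts by showing that

$$
\mathcal M_nZ=0,\qquad \mathcal N_nZ=0
\tag{8}
$$

at configurations of distinct points. Write $[G]=\int dx\,\langle G\rangle$, and let $\|\cdot\|_{p,\mathcal K}$ be the corresponding $L^p$ norm with $x$ restricted to a compact set $\mathcal K$. For each realization of the noise, the particle maps preserve area. By stationarity and homogeneity, $[G]$ is therefore unchanged when a function $G$ of the configuration and of the surrounding fields is evaluated at a later time along the trajectories. We refer to this as invariance.

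We need a bound on displacements. Take $F(x)=x(1+|x|^2)^{(\theta-1)/2}$ with $0<\theta<1-h$. By (a), $[|V\cdot\nabla F|^p]$ is bounded for large $p$. Itô's formula, invariance and the Burkholder inequality give

$$
[|F(X_t)-F(x)|^p]^{1/p}\le Ct+C\sqrt\kappa\qquad(t\le1).
$$

The inverse of $F$ has a polynomially bounded derivative. Hence, for every $p$,

$$
\|X_t-x\|_{p,\mathcal K}\le Ct+o(1).
\tag{9}
$$

Let $\mathcal D=\partial_t+\sum_i(\mathbf v(\mathbf x_i)\cdot\nabla_i-\kappa\Delta_i)$. For a stationary field $G$ of compact support in $x$, the backward Kolmogorov equation and an integration by parts give $\frac d{dt}[G\,Z(X_t)]=-[(\mathcal DG)\,Z(X_t)]$. We apply this twice, starting from $G=\Phi$. Since $\langle V\rangle=0$,

$$
I(t)=\int_0^t(t-t')\,[\Gamma\,Z(X_{t'})]\,dt'+o(1),\qquad
\Gamma=V_aV_b\,\partial_{ab}\Phi+A_a\partial_a\Phi .
\tag{10}
$$

The terms containing $\kappa$ vanish in $L^2$ by (b), and $\Gamma$ is bounded in $L^2$. By (9), $\limsup\|Z(X_t)-Z(x)\|_{2,\mathcal K}$ tends to zero with $t$. As $\langle A\rangle=0$, the coefficient of $t^2/2$ in (10) is $\int Z\,\mathcal M_n\Phi$, and it must vanish. By (4), $\mathcal M_n$ is in divergence form, so $\mathcal M_nZ=0$ in the sense of distributions.

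This equation is elliptic at distinct points. Indeed, suppose that $\sum_i\mathbf p_i\cdot\mathbf v(\mathbf x_i)$, with $\sum_i\mathbf p_i=0$, has zero limiting variance. Its covariance with every velocity difference then vanishes, so $\sum_iD(\mathbf z-\mathbf x_i)\mathbf p_i$ does not depend on $\mathbf z$. Near $\mathbf x_i$, all terms but the $i$th are smooth, whereas $\mathbf p_i\cdot D\mathbf p_i$ behaves as $|\mathbf z-\mathbf x_i|^\xi$ unless $\mathbf p_i=0$. So every $\mathbf p_i$ vanishes. It follows that $Z$ is smooth at distinct points.

Now let the support $\mathcal K$ of $\Phi$ consist of such configurations. Let $\tilde Z$ be smooth, compactly supported and equal to $Z$ near $\mathcal K$. Apply Itô's formula to $\tilde Z$, and again to $V\cdot\nabla\tilde Z$, bounding the remainders by invariance, (a) and (b). The term $(Z-\tilde Z)(X_t)$ is $O(t^2)+o(1)$ by (9), because it vanishes unless the displacement exceeds a fixed distance. Thus

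$$
\|Z(X_t)-Z(x)-t\,V\cdot\nabla Z\|_{2,\mathcal K}\le Ct^2+o(1).
$$

The coefficient of $t^3/6$ in (10) is therefore the limit of $[\Gamma\,V\cdot\nabla Z]$. Two integrations by parts with (4) give

$$
\lim[\Gamma\,V\cdot\nabla Z]
=-\int\partial_a\Phi\,\big(\langle A_cV_a\rangle\partial_cZ+\langle V_aV_bV_c\rangle\partial_{bc}Z\big)
=\int\Phi\,\mathcal N_nZ .
$$

This proves (8).

Next we study $\mathcal M^0$, which separates even without isotropy. The tensor $D^0$ is symmetric, divergence-free and positive. It is therefore the cofactor matrix of the Hessian of an even, strictly convex, homogeneous function, which we write as $R^{2+\xi}/(2+\xi)$. The function $R(\boldsymbol\rho)$ is comparable to $\rho$.

Parametrize the curve $R=1$ by $\boldsymbol\gamma(\phi)$, with $\boldsymbol\gamma\times\boldsymbol\gamma'=1$. Then $\boldsymbol\gamma''=-k(\phi)\boldsymbol\gamma$ with $k>0$. In the basis $\boldsymbol\gamma,\boldsymbol\gamma'$ the Hessian is $R^\xi\,\mathrm{diag}(1+\xi,k)$. With $\boldsymbol\rho=R\boldsymbol\gamma(\phi)$, the area element is $R\,dR\,d\phi$, and

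$$
\mathcal M^0=kR^{\xi-2}\big(\partial_\tau^2+\xi\partial_\tau-(1+\xi)H\big),\qquad
\tau=\ln R,\qquad H=-k^{-1}\partial_\phi^2 .
\tag{11}
$$

The operator $H$ is self-adjoint with weight $k$. Constants have eigenvalue $0$, and the two components of $\boldsymbol\gamma$ have eigenvalue $1$. We claim that all other eigenvalues are at least $2$.

The components of $\boldsymbol\gamma$ have two zeros. By Sturm's theory [12], the next eigenvalue $\mu$ has an eigenfunction $f$ with four zeros. We may take $f$ even or odd under $\boldsymbol\rho\to-\boldsymbol\rho$. Having two zeros per half turn, it is even. Normalize it so that $|f|\le1$ and $f(\phi_0)=-1$. On the half turn starting at $\phi_0$, the function $f+1$ vanishes at both ends. There $\boldsymbol\gamma(\phi_0)\times\boldsymbol\gamma(\phi)$ is a positive Dirichlet eigenfunction, so the lowest Dirichlet eigenvalue is $1$. Since $\int kf=0$,

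$$
\mu\int kf^2=\int f'^2\ \ge\ \int k(f+1)^2=\int kf^2+\int k\ \ge\ 2\int kf^2 .
$$

This gap is the spectral form of the planar log-Brunn–Minkowski inequality [13]. It also shows that $w$ exists and is unique, because $2(2-\xi)/(1+\xi)$ lies strictly between $0$ and $1$ and so is not an eigenvalue.

We shall use the following consequence of (11). Let $-1<q\le\frac32$ with $q\ne0,1$. Then

$$
F=O_*(\rho^{-1}),\quad \mathcal M^0F=O_*(\rho^{q+\xi-2})
\quad\Longrightarrow\quad
F=F_0(y)+\boldsymbol\rho\cdot\mathbf F_1(y)+O_*(\rho^q),
\tag{12}
$$

with $F_0$ and $\mathbf F_1$ smooth. The term $F_0$ is needed only if $q>0$, and $\mathbf F_1$ only if $q>1$.

To see this, project on the eigenspaces of $H$. The eigenvalues $0$ and $1$ give ordinary differential equations in $\tau$ with sources $O(e^{q\tau})$. Their characteristic roots are $0,-\xi$ and $1,-1-\xi$. The negative roots are excluded because $\xi>1$, and the others produce $F_0$ and $\mathbf F_1$. The norm $u(\tau)$ of the remaining projection obeys, wherever it is positive,

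$$
u''+\xi u'-2(1+\xi)u\ge-Ce^{q\tau}.
$$

Since $q(q+\xi)<2(1+\xi)$, the function $C'e^{q\tau}+\eta e^{-\xi\tau}$ is a supersolution for large $C'$ and any $\eta>0$. It exceeds $u$ as $\tau\to-\infty$. The maximum principle and $\eta\to0$ give $u\le C'e^{q\tau}$. The same argument applies to each $y$ derivative, and interior elliptic estimates on rescaled annuli give (12).

We now come to the central step. *If a continuous $Z$ is smooth and satisfies* (8) *at distinct points, and $n\ge3$, then its restriction $Z_0$ to $\mathbf x_1=\mathbf x_2$ has the same properties for $n-1$ particles.*

Put $\boldsymbol\rho=\mathbf x_1-\mathbf x_2$, and let $y$ describe the distinct points $\mathbf x_2,\dots,\mathbf x_n$. From (3),

$$
\mathcal M_n=\mathcal M_2+2J\,\nabla_\rho\nabla_y+\mathcal M_{n-1},\qquad J=O_*(\rho).
\tag{13}
$$

The bound on $J$ holds because it is a combination of $D(\boldsymbol\rho)$ and of smooth functions vanishing at $\boldsymbol\rho=0$.

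We first need a crude bound on $Z$. Since $\rho\ll\rho^{\xi/2}$, the energy form of (13) is comparable to $\int(\rho^\xi|\nabla_\rho Z|^2+|\nabla_yZ|^2)$. The forms obtained by differentiating its coefficients in $y$ are bounded by the same quantity. A cutoff removing the region $\rho<\delta$ has energy $O(\delta^\xi)$. As $Z$ is bounded, Caccioppoli's inequality shows that it has locally finite energy. It also shows that $Z$ lies locally in the energy closure of the smooth functions vanishing near $\boldsymbol\rho=0$.

That space is invariant under translations in $y$. The usual difference-quotient argument then puts every $\nabla_y^lZ$ locally in the same space. By Sobolev's inequality in $y$, the root mean square of $\nabla_y^lZ$ over $\delta<\rho<2\delta$ is $O(\delta^{-1})$. On the rescaled annulus, (13) is a uniformly elliptic equation in $\boldsymbol\rho$, whose remaining terms have bounded coefficients and at most one $\rho$ derivative. Iterating the interior estimate yields $Z=O_*(\rho^{-1})$.

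This bound improves by iteration. Decrease $\epsilon$ so that $\epsilon<\xi-1$, and set $\mathcal P=\mathcal M_n-\mathcal M^0$. By (c) and (13), $\mathcal P$ maps $O_*(\rho^q)$ into $O_*(\rho^{q+\epsilon+\xi-2})$. Each application of (12) to $\mathcal M^0Z=-\mathcal PZ$ therefore gains up to $\epsilon$ in the exponent. After finitely many steps, $Z=Z_0(y)+O_*(\rho^q)$ with $q>0$. Here $Z_0$ is smooth and, by continuity, is the restriction of $Z$.

Put $\Lambda=-\mathcal M_{n-1}Z_0$ and $Y=Z-Z_0-\Lambda w$. Then $\mathcal M^0Y=-\mathcal P(Y+\Lambda w)$, and further applications of (12) give

$$
Z=Z_0(y)+\Lambda(y)\,w(\boldsymbol\rho)+O_*(\rho^{2-\xi+\epsilon}).
\tag{14}
$$

If $\Lambda$ vanishes identically, the iteration continues past the exponent $1$, where a linear term appears. Since $\mathcal P(\boldsymbol\rho\cdot\mathbf Z_1)=O_*(\rho)$ and $\xi\le\frac32$, we reach

$$
Z=Z_0(y)+\boldsymbol\rho\cdot\mathbf Z_1(y)+O_*(\rho^{3/2}).
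\tag{15}
$$

The second equation in (8) now removes the cusp in (14). Split $V=(\mathbf u,U)$ according to $(\boldsymbol\rho,y)$. Then $\mathcal N_n$ is the sum of $\mathcal N_2$, $\mathcal N_{n-1}$ and mixed terms. The mixed terms with two $\rho$ derivatives have coefficients $3\langle\mathbf u\mathbf uU\rangle$. By Hölder's inequality and (a), these are at most $C\langle|\mathbf u|^2\rangle^{1/\xi}=O(\rho)$. The coefficients of the mixed terms with one $\rho$ derivative tend to zero with $\rho$, by (a) and (b).

On a function $O_*(\rho^q)$, the operator $\mathcal N_2$ thus gives $O(\rho^{q+m-3})$. All the other terms give $O(\rho^{q-1})$, which is smaller because $m<2$. Inserting (14), we find

$$
0=\mathcal N_nZ=\Lambda(y)\,\mathcal N^0w+\mathcal N_{n-1}Z_0+o(\rho^{m-1-\xi})\qquad(\rho\to0).
\tag{16}
$$

The function $\mathcal N^0w$ is homogeneous of degree $m-1-\xi<0$, equal to $-2/5$ for Bolgiano scaling. By (d), it diverges along some ray, and nothing in (16) can balance it. Hence $\Lambda=0$, that is, $\mathcal M_{n-1}Z_0=0$.

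We may now insert (15). Its linear term contributes only through coefficients that vanish with $\rho$, and its remainder contributes $O(\rho^{m-3/2})$. Letting $\rho\to0$ gives $\mathcal N_{n-1}Z_0=0$. This completes the central step.

No symmetry of $Z$ was used, so particles can be merged one pair at a time until two clusters remain. Every term of $\Sigma$ therefore solves the two-particle equation, and $\mathcal M_2\Sigma=0$ for small $\mathbf r\neq0$. The function $\Sigma$ is continuous and vanishes at the origin. The iteration leading to (15), now without $y$, gives the expansion (7). Translation invariance implies $\Sigma(-\mathbf r)=(-1)^n\Sigma(\mathbf r)$, so $\mathbf c=0$ for even $n$.

Finally, a scaling limit of $\Sigma$ has the form $R^\zeta f(\phi)$ and is annihilated by $\mathcal M^0$. Integrating (11) over $\phi$ gives $\zeta(\zeta+\xi)\oint kf\,d\phi=0$. If $f\ge0$, then $f=0$. This proves (I).

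We now turn to flows with unbounded accelerations, such as Kolmogorov turbulence. There the first equation in (8) survives, and it still constrains the exponents.

**(II)** *Let the dimension be $d\ge2$, and assume* (a). *Suppose that the velocity covariance is even in the separation, and that $D=D^0+o(r^\xi)$, with $D^0\ne0$ isotropic and homogeneous of degree $0<\xi<2$. Suppose that trajectories start ballistically in both time directions:*

$$
\limsup\|X_{\pm t}-x\mp tV\|_{2,\mathcal K}=o(t)\qquad(t\to0^+).
$$

*If $Z$ is preserved and $\lambda^{-\zeta}Z(\lambda x)$ converges locally uniformly as $\lambda\to0$, with $0<\zeta<2-\xi$, then $\Sigma(\mathbf r)=o(r^\zeta)$.*

The ballistic condition says that Lagrangian velocities have a nonzero correlation time. No irreversibility is assumed.

For the proof, invariance gives $I(t)=[Z(x)(\Phi(X_{-t})-\Phi(x))]$. By invariance and (9), the region outside a large ball contributes $O(t^3)+o(1)$. Inside the ball we expand $\Phi$ to second order. The linear term averages to zero by homogeneity. The quadratic term gives $\frac12t^2\int Z\,\mathcal M_n\Phi$ up to $o(t^2)$, and the remainder is cubic by (9). Thus $\mathcal M_nZ=0$. After rescaling, we may assume that $Z$ is homogeneous and $D=D^0$. As before, $Z$ is smooth at distinct points. We must show that $\Sigma=0$.

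Introduce an auxiliary Kraichnan flow whose $n$-particle generator approximates $\mathcal M_n$. We cut its spectrum off outside the wavenumbers from $\eta$ to $1/\eta$ and add a molecular diffusivity $\eta$. As $\eta\to0$, each pair distance converges to Richardson's diffusion, with generator proportional to $r^{1-d}\partial_rr^{d-1+\xi}\partial_r$. In the variable $r^{1-\xi/2}$ this is a Bessel process of dimension $2d/(2-\xi)>2$, so distinct particles never meet. Its density for arriving at zero separation at unit time, starting from $r$, is $P(r)=C\exp(-cr^{2-\xi})$ [3]. All moments of the distances at unit time are bounded uniformly in $\eta$.

Stop the auxiliary particles when they leave a compact set of distinct configurations. On that set, the generator applied to $Z$ tends uniformly to zero. Enlarging the set, we conclude that the average of $Z$ at unit time tends to its initial value.

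Let $\Pi_{\mathbf x}$ be the one-particle density at unit time in a given auxiliary flow, smoothed by a narrow radial mollifier. Below, "lim" means $\eta\to0$ followed by removal of the mollifier, and $\mathbb E$ averages over the auxiliary flow. For distinct starting points,

$$
Z(x)=\lim\mathbb E\int Z(z)\prod_i\Pi_{\mathbf x_i}(\mathbf z_i)\,dz .
\tag{17}
$$

Moreover, with $r=|\mathbf x-\mathbf x'|$,

$$
\lim\mathbb E\,\|\Pi_{\mathbf x}-\Pi_{\mathbf x'}\|_{L^2}^2=2\big(P(0)-P(r)\big)\le Cr^{2-\xi}.
\tag{18}
$$

Take the alternating sum of (17) over $2n$ distinct points, which we let approach $\mathbf 0$ and $\mathbf r$ at the end. Each factor $\Pi$ becomes a difference of two densities. Restrict all the $\mathbf z_i$ to a ball of radius $\ell$ around an additional particle released at the origin. By the moment bounds, this costs $O(\ell^{-j})$ for every $j$. In the ball, $|Z|\le C\ell^\zeta$. We bound two of the differences in $L^1$ by Schwarz's inequality and (18), and the others by $2$. For $r\le1\le\ell$, this gives

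$$
|\Sigma(\mathbf r)|\le C\ell^{\zeta+d}\,r^{2-\xi}+C_j\,\ell^{-j}.
$$

Choosing $\ell=r^{-\theta}$, with $\theta$ small and $j$ large, yields $\Sigma=o(r^\zeta)$. By homogeneity $\Sigma=0$, which proves (II).

The threshold $2-\xi$ is exactly the dimensional value of the fourth-order scalar exponent. An exponent below it is what one calls a fourth-order anomaly, so under the hypotheses of (II) no such anomaly comes from a preserved structure.

In conclusion, given the scaling properties (a)–(d) of the velocity, the conjecture of [1] fails at every even order. A flow with finite correlation time forces a preserved structure to be a zero mode of the Kraichnan operator. To contribute an anomalous exponent, that zero mode needs a cusp where particles meet, and the energy cascade forbids the cusp. The source never enters the argument. The result therefore applies to temperature and to passive tracers alike, and it also contradicts the general conjecture of [5] for this class of flows.

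Let us state the limits of these results. The hypotheses are scaling properties of the flow, which we have not derived from (1). The universality and the equality of exponents measured in [1] are not contradicted; what fails is their explanation by (2). We give no lower bound on the size of the drift of $\langle Z\rangle$. In particular, we do not exclude a transient lasting a turnover time followed by a plateau, which may be what simulations observe [4]. Any conservation law behind the anomalies must be asymptotic in this sense, or must involve more than particle positions.

For three-dimensional turbulence, where $\xi\simeq0.7$, the threshold in (II) is about $1.3$. The measured passive exponents saturate near $1.2$ [14], which would place all of them out of reach of exactly preserved structures. Whether (I) extends to that case without appeal to measured values remains open.

---

[1] A. Celani, T. Matsumoto, A. Mazzino, and M. Vergassola, Phys. Rev. Lett. **88**, 054503 (2002).

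[2] K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995); M. Chertkov, G. Falkovich, I. Kolokolov, and V. Lebedev, Phys. Rev. E **52**, 4924 (1995); B. I. Shraiman and E. D. Siggia, C. R. Acad. Sci. Sér. II **321**, 279 (1995).

[3] D. Bernard, K. Gawędzki, and A. Kupiainen, J. Stat. Phys. **90**, 519 (1998).

[4] A. Celani and M. Vergassola, Phys. Rev. Lett. **86**, 424 (2001).

[5] I. Arad, L. Biferale, A. Celani, I. Procaccia, and M. Vergassola, Phys. Rev. Lett. **87**, 164502 (2001).

[6] E. S. C. Ching, Y. Cohen, T. Gilbert, and I. Procaccia, Phys. Rev. E **67**, 016304 (2003).

[7] A. Celani, M. Cencini, A. Mazzino, and M. Vergassola, New J. Phys. **6**, 72 (2004).

[8] G. Falkovich and A. Frishman, Phys. Rev. Lett. **110**, 214502 (2013).

[9] A. Frishman, G. Boffetta, F. De Lillo, and A. Liberzon, Phys. Rev. E **91**, 033018 (2015).

[10] P. Constantin, Russ. Math. Surv. **69**, 395 (2014).

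[11] D. Bernard, Phys. Rev. E **60**, 6184 (1999).

[12] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, New York, 1955), Chap. 8.

[13] K. J. Böröczky, E. Lutwak, D. Yang, and G. Zhang, Adv. Math. **231**, 1974 (2012); A. V. Kolesnikov and E. Milman, Mem. Am. Math. Soc. **277**, No. 1360 (2022).

[14] K. P. Iyer, J. Schumacher, K. R. Sreenivasan, and P. K. Yeung, Phys. Rev. Lett. **121**, 264501 (2018).
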